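\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tW}{\widetilde{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Nice formulas and pattern avoidance on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which patterns can be avoided along the paths of every graph with a number of colors that depends only on the maximum degree. They are exactly the patterns divisible by a nice formula. Every other pattern is already unavoidable on graphs with maximum degree $3$ and arbitrarily large girth. This gives the counterpart for graphs of the theorem of Bean, Ehrenfeucht, McNulty, and Zimin.
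\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{pattern} is a finite non-empty word whose letters $A,B,C,\dots$ are called \emph{variables}. A word \emph{contains} the pattern $p$ if it has a factor $h(p)$ for some non-erasing morphism $h$, and it \emph{avoids} $p$ otherwise. A pattern is \emph{avoidable} if some infinite word over a finite alphabet avoids it. The avoidable patterns were characterized by Bean, Ehrenfeucht, and McNulty~\cite{BEM79} and by Zimin~\cite{Zimin}.

Grytczuk~\cite{G07} extended these notions to graphs. Our graphs are finite and simple, and a path has no repeated vertex. A vertex coloring of $G$ \emph{avoids} $p$ if the word of colors along every path avoids $p$. We write $\lambda(p,G)$ for the least number of colors in such a coloring. The pattern $p$ is \emph{avoidable on graphs} if $\lambda(p,G)$ is bounded by a function of the maximum degree of $G$.

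Alon, Grytczuk, Ha{\l}uszczak, and Riordan~\cite{AGHR} proved that $AA$ is avoidable on graphs. Grytczuk~\cite{G07} proved the same for every \emph{doubled} pattern, that is, every pattern in which no variable appears only once. He conjectured that all avoidable patterns are avoidable on graphs. Ochem and Rosenfeld~\cite{OR19} refuted this with the pattern $ABACADABCA$, using a path with some added chords. This left open the problem of deciding which patterns are avoidable on graphs.

The answer is stated with formulas, a notion due to Cassaigne~\cite{Cassaigne}. A \emph{formula} is a finite non-empty set of patterns, called \emph{fragments} and written with dots between them. A pattern $p$ is \emph{divisible} by a formula $f$ if a single non-erasing morphism maps all the fragments of $f$ to factors of $p$. A formula is \emph{nice}~\cite{OR19} if each of its variables is repeated within some fragment. For instance, $ABACBAB$ has no doubled factor, but it is divisible by the nice formula $ABA.BAB$. We prove that a pattern is avoidable on graphs if and only if it is divisible by a nice formula (Theorem~\ref{main}).

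Section~\ref{sec:nice} shows that this condition is sufficient and describes the patterns that fail it, which we call ranked. Necessity is the main part of the paper. Section~\ref{sec:reg} gives a regularity lemma for colorings of random permutations, and Section~\ref{sec:ranked} uses it to find the ranked patterns in colored graphs. The characterization follows in Section~\ref{sec:charac}.

\section{Preliminaries}\label{sec:prelim}
For $1<\alpha\le2$, a word is \emph{$\alpha$-free} if it has no factor $uwu$ with $u$ non-empty and $|uwu|\ge\alpha|uw|$. Our starting point is the following result of Ochem and Rosenfeld.

\begin{theorem}[\cite{OR20}]\label{thm:or}
A pattern is avoided by all $\alpha$-free words for some $\alpha>1$ if and only if it is divisible by a nice formula.
\end{theorem}

We borrow both halves of their argument. In an occurrence of a nice formula, the variable with the longest image produces a repetition with a large exponent. If no nice formula divides the pattern, then its variables can be ordered so that an occurrence is built from images of rapidly increasing lengths. In~\cite{OR20}, these images are written freely over disjoint alphabets. Here they have to be found in a coloring chosen by an opponent, who may use far more colors than the maximum degree.

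Let $V=\{1,\dots,n\}$. For $S\subseteq V$ and $F:V\to\mathbb{R}$, we write
$$\pi(S)=\tfrac{|S|}n,\qquad \E F=\tfrac1n\sum_{v\in V}F(v),\qquad \|F\|_1=\E|F|,\qquad \|F\|_2=\sqrt{\E F^2},$$
and $\one_S$ is the indicator function of $S$. Given $D\ge2$, let $\Omega$ be the set of tuples $\sigma=(\sigma_1,\dots,\sigma_D)$ of permutations of $V$. A \emph{product} is a word over the symbols $\sigma_1^{\pm1},\dots,\sigma_D^{\pm1}$, acting on $V$ by composition. It is \emph{reduced} if no symbol is next to its inverse. A vertex is \emph{$g$-short} if it is fixed by a non-empty reduced product of length at most $g$.

We use the case of degree $4$ of Friedman's theorem.

\begin{theorem}[\cite{Friedman}]\label{thm:friedman}
Let $\xi>0$ and let $\sigma_1,\sigma_2$ be independent uniform permutations of $V$. With probability tending to $1$ as $n\to\infty$, the operator $F\mapsto F\circ\sigma_1+F\circ\sigma_1^{-1}+F\circ\sigma_2+F\circ\sigma_2^{-1}$ has norm at most $2\sqrt3+\xi$ on the functions with $\E F=0$.
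\end{theorem}

Let $MF=\frac13(F+F\circ\sigma_1+F\circ\sigma_2)$. The adjoint $M^*$ is obtained by inverting $\sigma_1$ and $\sigma_2$. Let $\theta=\sqrt{17/18}$. We call $\sigma$ \emph{expanding} if $\|MF\|_2\le\theta\|F\|_2$ whenever $\E F=0$. In that case, for all $F$ and $\ell$,
\begin{equation}\label{eq:mix}
\|M^\ell F-\E F\|_2\le\theta^\ell\|F\|_2\quad\text{and}\quad\|(M^*)^\ell F-\E F\|_2\le\theta^\ell\|F\|_2 .
\end{equation}

\begin{lemma}\label{random}
Fix $D$ and $g$. For large $n$, at least half of the tuples in $\Omega$ are expanding and have at most $\sqrt n$ vertices that are $g$-short.
\end{lemma}

\begin{proof}
Take $\sigma$ uniformly at random. Since $2\sqrt3<3.5$, with probability tending to $1$ every $F$ with $\E F=0$ and $\|F\|_2=1$ satisfies
$$9\|MF\|_2^2=3+2\E\big[F(F\circ\sigma_1)+F(F\circ\sigma_2)\big]+2\E\big[(F\circ\sigma_1)(F\circ\sigma_2)\big]\le3+3.5+2 .$$
So $\sigma$ is expanding with probability tending to $1$.

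Now follow a vertex along a non-empty reduced product of length at most $g$, revealing the permutations as needed. Until a vertex is repeated, each step reveals a new value, which is uniform among at least $n-g$ vertices. So a repetition has probability at most $g^2/(n-g)$. The expected number of $g$-short vertices is therefore bounded, and Markov's inequality concludes.
\qed
\end{proof}

We also need Pinsker's inequality~\cite[Lemma 11.6.1]{CT}. If $\mu$ and $\nu$ are probability distributions on a finite set and $\sum\min(\mu,\nu)<1-\delta$, then $\sum\mu\ln(\mu/\nu)>2\delta^2$.

\section{Nice formulas}\label{sec:nice}
\subsection{Ranked patterns}
Let $\varepsilon$ be the empty word. We define sets of words over the variables $X_1,X_2,\dots$ by
$$\R_0=\{\varepsilon\},\qquad \R_i=\R_{i-1}\cup\{rX_ir' : r,r'\in\R_{i-1}\}.$$
The words of $\R_i$ have length at most $2^i-1$. A pattern with $m$ variables is \emph{ranked} if it belongs to $\R_m$ after its variables are renamed. For example, $ABACADABCA$ is ranked, with $(X_1,X_2,X_3,X_4)=(A,B,C,D)$.

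The next lemma is the elimination procedure from the proof of Theorem~\ref{thm:or}.

\begin{lemma}\label{dichotomy}
A pattern that is not divisible by a nice formula is ranked.
\end{lemma}

\begin{proof}
Let $p$ be such a pattern, with $m$ variables. For a non-empty set $S$ of variables of $p$, the maximal factors of $p$ over $S$ form a formula dividing $p$. This formula is not nice, so some variable of $S$ appears at most once in each of these factors.

Start with the set $S_m$ of all variables. For $i=m,\dots,1$, choose such a variable for $S_i$, name it $X_i$, and put $S_{i-1}=S_i\setminus\{X_i\}$. By induction on $i$, every factor of $p$ over $S_i$ belongs to $\R_i$.
\qed
\end{proof}

\subsection{Avoiding a nice formula on a graph}
The following bound is a routine extension of the results in~\cite{AGHR,G07}. The proof uses Rosenfeld's counting method~\cite{R20}.

\begin{theorem}\label{upper}
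Let $p$ be divisible by a nice formula $f$ whose fragments have length at most $t$, and let $\Delta\ge2$. Then $\lambda(p,G)\le6\Delta^t$ for every graph $G$ with maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Suppose that a colored path contains $p$. Then some non-erasing morphism $h$ maps every fragment of $f$ to a factor of its color word. Let $X$ be a variable of $f$ with the longest image $u=h(X)$. Some fragment has a factor $XzX$, so some path has a color word $uwu$ with $|uwu|\le t|u|$. It suffices to forbid such paths.

An \emph{$i$-candidate} is a path with at least $2i$ and at most $ti$ vertices, where $i\ge1$. Its \emph{head} consists of its first $i$ vertices and its \emph{tail} of its last $i$ vertices. A coloring of a vertex set $S$ with $6\Delta^t$ colors is \emph{valid} if no candidate has its head and tail inside $S$ and colored by the same word. Let $C(S)$ be the number of valid colorings of $S$, and let $\beta=2\Delta^t$. We prove by induction on $|S|$ that $C(S)\ge\beta\,C(S\setminus\{v\})$ for all $v\in S$.

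The valid colorings of $S\setminus\{v\}$ have $6\Delta^tC(S\setminus\{v\})$ extensions to $S$. Every invalid extension is witnessed by an $i$-candidate that has $v$ in its head, after reversing the path if needed. For each $i$, there are at most $i\sum_{j=1}^{ti}\Delta^{j-1}\le i\Delta^{ti}$ such candidates. Given the candidate, the extension is determined by its restriction to $S$ minus the head. This restriction is valid, so by induction there are at most $\beta^{1-i}C(S\setminus\{v\})$ choices for it. Hence
$$C(S)\ge\Big(6\Delta^t-\sum_{i\ge1}i\Delta^{ti}\beta^{1-i}\Big)C(S\setminus\{v\})=\beta\,C(S\setminus\{v\}).$$
Since $C(\emptyset)=1$, the whole vertex set has a valid coloring.
\qed
\end{proof}

\section{Colorings of random permutations}\label{sec:reg}
A coloring of $V$ carries $O(n)$ bits, whereas a permutation carries about $n\log n$ bits. We use this to refine the coloring so that each permutation looks random between certain blocks of vertices. The underlying count is the one behind Bowen's $f$-invariant~\cite{Bowen} and the entropy inequalities of Backhausz and Szegedy~\cite{BS}. We combine it with an increment argument in the style of Szemer\'edi~\cite{Sz}.

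Let $\sigma\in\Omega$ and let $\varphi$ be a labeling of $V$. A \emph{class} is a non-empty set of the form $\varphi^{-1}(a)$. The \emph{$(s,d)$-view} of a vertex $v$ is the list of the labels $\varphi(\gamma v)$, where $\gamma$ ranges over the products of at most $d$ symbols from $\sigma_1^{\pm1},\dots,\sigma_s^{\pm1}$. Given an integer $N\ge1$, a function $F$ on $V$ is \emph{$s$-local} if $F(v)$ depends only on the $(s-1,sN)$-view of $v$. Note that an $s$-local function is also $(s+1)$-local.

We call $(\sigma,\varphi)$ \emph{$(\delta,N)$-regular} if for every $s\in\{1,\dots,D\}$ there are a partition of $V$ into \emph{$s$-blocks} and a function $\chi_s:V\to[0,1]$ with the following properties.
\begin{description}
\item[(R1)] For every $s$-block $P$, both $P$ and $\sigma_s(P)$ are unions of classes.
\item[(R2)] We have $\E\chi_s\ge1-\delta$, and $\chi_s(v)$ depends only on the $(s,sN+1)$-view of $v$.
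\item[(R3)] If $F,F'\ge0$ are $s$-local and $F$ vanishes outside an $s$-block $P$, then
$$\E\big[F\,\chi_s\,(F'\circ\sigma_s)\big]\le\frac{\E F\cdot\E F'}{\pi(P)}.$$
\end{description}
In the next lemma, it is essential that $N$ may grow arbitrarily fast with the number of labels while $\delta$ stays fixed.

\begin{lemma}\label{regularity}
For all $k\ge1$, $D\ge2$, $\delta>0$, and every function $N$ from positive integers to positive integers, there exists $K^*$ such that the following holds for large $n$. Let $c$ be a $k$-coloring of $V$ and let $\G\subseteq\Omega$ satisfy $|\G|\ge(2k)^{-n}|\Omega|$. Then there exist $\sigma\in\G$, $K\le K^*$, and a labeling $\varphi$ with at most $K$ labels, such that $c(v)$ is determined by $\varphi(v)$ and $(\sigma,\varphi)$ is $(\delta,N(K))$-regular.
\end{lemma}

\begin{proof}
Let $\varphi_d^\sigma(v)$ be the $(D,d)$-view of $v$ with respect to $\sigma$ and the labeling $c$. Let $K_d$ be the number of possible such views, which does not depend on $n$. For $d\ge1$, a \emph{cell of depth $d$} is a maximal set of tuples $\sigma$ that give the same labeling $\varphi_d^\sigma$ of $V$. Every cell is a disjoint union of cells of any given larger depth.

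\smallskip\noindent\emph{The structure of a cell.}
Let $\Pi$ be a cell of depth $d$ and let $\sigma\in\Pi$. The labelings $\varphi=\varphi_d^\sigma$ and $\psi=\varphi_{d-1}^\sigma$ depend only on $\Pi$. The label $\varphi(v)$ carries the same information as $\psi(v)$ together with the values $\psi(\sigma_s^{\pm1}v)$ for all $s$. Define the $s$-blocks as the non-empty sets
$$P=\{v:\psi(v)=a,\ \psi(\sigma_sv)=b\}.$$
The image of this block is $P'=\sigma_s(P)=\{v:\psi(\sigma_s^{-1}v)=a,\ \psi(v)=b\}$. Both $P$ and $P'$ can be read from $\varphi$. So they depend only on $\Pi$, and (R1) holds.

Conversely, let $\tau\in\Omega$ satisfy $\tau_s(P)=P'$ for every $s$ and every $s$-block $P$. Then $\psi(\tau_s^{\pm1}v)=\psi(\sigma_s^{\pm1}v)$ for all $v$ and $s$. An induction on $j$ gives $\varphi_j^\tau=\varphi_j^\sigma$ for $j\le d$, so $\tau\in\Pi$. Thus a uniform element of $\Pi$ consists of independent uniform bijections $P\to P'$, one for each $s$ and each $s$-block $P$.

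\smallskip\noindent\emph{Most tuples of a cell are regular.}
Write $N=N(K_d)$. For $\sigma\in\Pi$, group the vertices into \emph{$s$-atoms} according to their $(s-1,sN)$-view with respect to $\varphi$. The $s$-atoms depend only on $\Pi$ and $\sigma_1,\dots,\sigma_{s-1}$, and their number is bounded independently of $n$. Each of them lies in one block $P$ and in one image of a block. For $s$-atoms $A$ and $B$, put
$$\mu(A,B)=\pi(A\cap\sigma_s^{-1}B),\qquad
\nu(A,B)=\begin{cases}\frac{\pi(A)\pi(B)}{\pi(P)}&\text{if $A\subseteq P$, $B\subseteq P'$ for an $s$-block $P$,}\\ 0&\text{otherwise.}\end{cases}$$
Both are probability distributions. We call $\sigma$ \emph{good} if $\sum\min(\mu,\nu)\ge1-\delta$ for every $s$.

If $\sigma$ is good, then $(\sigma,\varphi)$ is $(\delta,N)$-regular. Indeed, let $\chi_s(v)=\min(1,\nu(A,B)/\mu(A,B))$ for $v\in A\cap\sigma_s^{-1}B$. Then $\E\chi_s=\sum\min(\mu,\nu)$, and (R2) holds. The $s$-local functions are constant on $s$-atoms, so the left side of (R3) is at most $\sum_{A,B}F(A)F'(B)\nu(A,B)$. This gives (R3).

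Now let $\sigma$ be uniform in $\Pi$ and condition on $\sigma_1,\dots,\sigma_{s-1}$. The probability that $\sigma_s$ produces a given feasible table $\mu$ is
$$\frac{\prod_A|A|!\ \prod_B|B|!}{\prod_P|P|!\ \prod_{A,B}(n\mu(A,B))!}=\exp\Big(-n\sum\mu\ln\frac\mu\nu+O(\ln n)\Big),$$
by Stirling's formula. There are $n^{O(1)}$ tables. By Pinsker's inequality, $\sigma$ fails to be good with probability at most $n^{O(1)}e^{-2\delta^2n}$. For fixed $d$ and large $n$, this is less than $e^{-\delta^2n}$.

Finally, the atoms and the tables can be read from the labeling $\varphi_{d+DN+1}^\sigma$. So the tuples of $\Pi$ that are not good form a union of cells of depth $d+DN+1$.

\smallskip\noindent\emph{The choice of the cell.}
Let $d_0=1$ and $d_{j+1}=d_j+D\,N(K_{d_j})+1$. Let $J=\lceil\delta^{-2}\ln(2k)\rceil$ and $K^*=K_{d_J}$. Let $\rho_j$ be the maximum of $|\G\cap\Pi|/|\Pi|$ over the cells $\Pi$ of depth $d_j$. We have $\rho_0\ge(2k)^{-n}$ and $\rho_J\le1$, so $\rho_{j+1}\le e^{\delta^2n}\rho_j$ for some $j<J$.

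Take a cell $\Pi$ of depth $d_j$ that attains $\rho_j$. Its tuples that are not good form a union of cells of depth $d_{j+1}$, with total size less than $e^{-\delta^2n}|\Pi|$. These cells contain fewer than $\rho_{j+1}e^{-\delta^2n}|\Pi|\le\rho_j|\Pi|=|\G\cap\Pi|$ elements of $\G$. So $\G\cap\Pi$ contains a good tuple, and we take $K=K_{d_j}$.
\qed
\end{proof}

\section{Finding the ranked patterns}\label{sec:ranked}
\subsection{Walks}
Given $\sigma$ and $\varphi$, a \emph{walk} of length $t$ is a sequence of vertices $v_0,\dots,v_t$ together with indices $s_1,\dots,s_t$ such that $v_j=\sigma_{s_j}v_{j-1}$. Its \emph{trace} is the word
$$w=(\varphi(v_0),s_1)(\varphi(v_1),s_2)\cdots(\varphi(v_{t-1}),s_t).$$
For any word $w$ of this form, we put $\sigma_w=\sigma_{s_t}\circ\dots\circ\sigma_{s_1}$. Thus a walk from $v$ with trace $w$ ends at $\sigma_wv$.

We build the images of $X_1,X_2,\dots$ in this order. The image of $X_i$ consists of one step along $\sigma_{2i+1}$, a long random walk along $\sigma_1$ and $\sigma_2$, and one step along $\sigma_{2i+2}$. By regularity, the two outer steps remember almost nothing but a block. By expansion, the middle part forgets where it started. So the same earlier images can be placed on both sides of $X_i$.

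\begin{lemma}\label{walks}
Let $m\ge1$, $D=2m+2$, and $\delta=3^{-m}/8$. There exists a function $N$ with the following property. Suppose that $\sigma$ is expanding, $\varphi$ has at most $K$ labels, and $(\sigma,\varphi)$ is $(\delta,N(K))$-regular. Then for every pattern $p\in\R_m$, more than $n/2$ vertices start a walk of length at most $N(K)$ whose trace is the image of $p$ under a non-erasing morphism.
\end{lemma}

\begin{proof}
Let $\Lambda_0=K/\delta$. For $i=1,\dots,m$, let $\ell_i$ be the least positive integer with $\theta^{\ell_i}\le\delta/(4\Lambda_{i-1}^2)$, and put
$$\zeta_i=\frac{\delta}{2\Lambda_{i-1}^2K^{\ell_i+1}},\qquad \Lambda_i=\frac{\Lambda_{i-1}^2}{\zeta_i}.$$
We take $N=N(K)=2^m(2+\max_i\ell_i)$. We also put $\eta_i=(4\cdot3^i-2)\delta$, so that $\eta_0=2\delta$, $\eta_i=3\eta_{i-1}+4\delta$, and $\eta_m<\frac12$.

For $i=0,\dots,m$, we construct a finite set $Y$ with a probability distribution $\omega$. Every $y\in Y$ comes with the following data.
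\begin{itemize}
\item A class $C_y$ with $\pi(C_y)\ge\delta/K$.
\item For $1\le j\le i$, a non-empty word $y(X_j)$ of length at most $\ell_j+2$, whose letters are pairs of a label and an index at most $2j+2$. We extend $y$ to a morphism. Then $|y(r)|\le N-2$ for all $r\in\R_i$.
\item For $r\in\R_i$, a \emph{start weight} $W_r^y:V\to[0,\Lambda_i]$. The corresponding \emph{end weight} is $\tW_r^y=W_r^y\circ\sigma_{y(r)}^{-1}$.
\end{itemize}
We require four conditions for all $y\in Y$ and $r\in\R_i$.
\begin{description}
\item[(I1)] If $W_r^y(v)>0$, then $v$ starts a walk with trace $y(r)$ whose first and last vertices are in $C_y$.
\item[(I2)] $W_r^y$ and $\tW_r^y$ are $(2i+3)$-local.
\item[(I3)] $\E W_r^y\le1$.
\item[(I4)] $\big\|\sum_y\omega(y)W_r^y-1\big\|_1\le\eta_i$ and $\big\|\sum_y\omega(y)\tW_r^y-1\big\|_1\le\eta_i$.
\end{description}
For $i=m$, condition (I4) shows that $\sum_y\omega(y)W_p^y$ is positive on more than $n/2$ vertices. The lemma then follows from (I1).

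\smallskip\noindent\emph{The case $i=0$.}
Let $Y$ be the set of classes $C$ with $\pi(C)\ge\delta/K$. Their union has measure $Z\ge1-\delta$. For $y=C$, put $C_y=C$, $\omega(y)=\pi(C)/Z$, and $W_\varepsilon^y=\one_C/\pi(C)$. Conditions (I1)--(I3) are clear, and both norms in (I4) equal $2(1-Z)\le2\delta$.

\smallskip\noindent\emph{The image of $X_i$.}
Assume that the construction is done for $i-1$. Write $s=2i+1$, $\ell=\ell_i$, $\Lambda=\Lambda_{i-1}$, and $\eta=\eta_{i-1}$. The existing weights are $s$-local. Let $\sigma_0$ be the identity.

An \emph{itinerary} $z$ consists of indices $e_1,\dots,e_\ell\in\{0,1,2\}$ and labels $a_0,\dots,a_\ell$. We put $\gamma_z=\sigma_{e_\ell}\circ\dots\circ\sigma_{e_1}$ and
$$S_z=\{v:\varphi(\sigma_{e_j}\cdots\sigma_{e_1}v)=a_j\text{ for }0\le j\le\ell\}.$$
For fixed $e_1,\dots,e_\ell$, the sets $S_z$ partition $V$. The function $\one_{S_z}$ is $s$-local, because $s\ge3$ and $\ell\le N$.

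Fix $y\in Y$. By (R1), there are an $s$-block $P$ with $C_y\subseteq P$ and an $(s+1)$-block $Q$ with $C_y\subseteq\sigma_{s+1}(Q)$. Both have measure at least $\delta/K\ge1/\Lambda$. We call $z$ \emph{admissible} for $y$ if $S_z\ne\emptyset$, $S_z\subseteq\sigma_s(P)$, and $\gamma_z(S_z)\subseteq Q$. If $z$ is not admissible, then (R1) shows that no $v\in S_z$ satisfies both $v\in\sigma_s(P)$ and $\gamma_zv\in Q$. Therefore
$$q:=\sum_{z\text{ admissible}}3^{-\ell}\pi(S_z)=\E\big[\one_{\sigma_s(P)}\,M^\ell\one_Q\big].$$
By~\eqref{eq:mix}, $|q-\pi(P)\pi(Q)|\le\theta^\ell\le\frac\delta4\pi(P)\pi(Q)$. With $\kappa=\pi(P)\pi(Q)/q$, this gives
\begin{equation}\label{eq:kappa}
|\kappa-1|\le\frac\delta2\qquad\text{and}\qquad q\ge\frac1{2\Lambda^2}.
\end{equation}
Let $\omega_y(z)=3^{-\ell}\pi(S_z)/q$. This is a probability distribution on the admissible itineraries.

The new set consists of the pairs $(y,z)$ with $z$ admissible for $y$, and $(y,z)$ has probability $\omega(y)\omega_y(z)$. The pair inherits from $y$ the class $C_y$, the images of $X_1,\dots,X_{i-1}$, and the weights of the words in $\R_{i-1}$. So (I1)--(I4) still hold for these words. If $a$ is the label of $C_y$, then the image $x$ of $X_i$ is obtained from
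$$(a,s)\,(a_0,e_1)(a_1,e_2)\cdots(a_{\ell-1},e_\ell)\,(a_\ell,s+1)$$
by erasing the letters with index $0$. Thus $2\le|x|\le\ell+2$ and $\sigma_x=\sigma_{s+1}\gamma_z\sigma_s$.

\smallskip\noindent\emph{The new weights.}
Let $w=rX_ir'$ with $r,r'\in\R_{i-1}$. Put
$$F=\chi_s\,\tW_r^y\qquad\text{and}\qquad F'=\chi_{s+1}\,(W_{r'}^y\circ\sigma_{s+1}).$$
These functions depend on $y$ but not on $z$. They take values in $[0,\Lambda]$ and have mean at most $1$. By (I1), $F$ vanishes outside $P$ and $F'$ vanishes outside $Q$. Define
$$H_z(u)=\frac{\pi(P)\pi(Q)}{\pi(S_z)}\,F(u)\,\one_{S_z}(\sigma_su)\,F'(\gamma_z\sigma_su).$$
Here $u$ is the vertex at which $y(r)$ ends and $x$ begins. We provisionally set
$$W_w^{(y,z)}=H_z\circ\sigma_{y(r)},\qquad\text{so that}\qquad \tW_w^{(y,z)}=H_z\circ\sigma_x^{-1}\circ\sigma_{y(r')}^{-1}.$$
The upper bound $\Lambda_i$ will be enforced in the last step.

\smallskip\noindent\emph{Conditions (I1) and (I2).}
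Suppose that $H_z(u)>0$. Then $u\in C_y$ ends a walk from $C_y$ with trace $y(r)$. Since $\sigma_su\in S_z$, it starts a walk with trace $x$. The last vertex $\sigma_xu$ of this walk starts a walk with trace $y(r')$ that ends in $C_y$. This proves (I1).

Up to a constant, each new weight is obtained by multiplying functions of the form $T\circ\gamma$. Here $T$ is one of $\tW_r^y$, $\chi_s$, $\one_{S_z}$, $\chi_{s+1}$, $W_{r'}^y$, and $\gamma$ is a product of at most $N-2$ symbols with indices at most $s+1$. Each $T$ depends only on the $(s+1,(s+1)N+1)$-view. So the new weights are $(s+2)$-local, which is (I2).

\smallskip\noindent\emph{Condition (I3).}
Let $L=\big(F\cdot(\one_{S_z}\circ\sigma_s)\big)\circ(\gamma_z\sigma_s)^{-1}$. Applying (R3) at index $s$ to $\tW_r^y$ and $\one_{S_z}$ gives $\E L\le\pi(S_z)/\pi(P)$. The function $L$ vanishes outside $Q$. It depends only on the $(s,sN+\ell+2)$-view, so it is $(s+1)$-local. Applying (R3) at index $s+1$ to $L$ and $W_{r'}^y$ gives $\E[LF']\le\E L/\pi(Q)$. Hence
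$$\E W_w^{(y,z)}=\E H_z=\frac{\pi(P)\pi(Q)}{\pi(S_z)}\,\E[LF']\le1.$$

\smallskip\noindent\emph{Condition (I4).}
An itinerary that is not admissible satisfies $F(u)\one_{S_z}(\sigma_su)F'(\gamma_z\sigma_su)=0$ for all $u$. So we may sum over all itineraries, and we obtain
\begin{align*}
\sum_z\omega_y(z)\,H_z&=\kappa\,F\cdot\big((M^\ell F')\circ\sigma_s\big),\\
\sum_z\omega_y(z)\,H_z\circ(\gamma_z\sigma_s)^{-1}&=\kappa\,F'\cdot(M^*)^\ell(F\circ\sigma_s^{-1}).
\end{align*}
We compare the first function with $(\E F')F$ and the second with $(\E F)F'$. By~\eqref{eq:mix} and the Cauchy--Schwarz inequality, both distances in the norm $\|\cdot\|_1$ are at most $\kappa\Lambda^2\theta^\ell+|\kappa-1|$. By~\eqref{eq:kappa}, this is at most $\delta$.

It follows that $\sum_z\omega_y(z)W_w^{(y,z)}$ is within distance $\delta$ of $U^y=(\E F')\,F\circ\sigma_{y(r)}$. Likewise, $\sum_z\omega_y(z)\tW_w^{(y,z)}$ is within distance $\delta$ of $\widetilde U^y=(\E F)\,F'\circ\sigma_{s+1}^{-1}\circ\sigma_{y(r')}^{-1}$. These functions satisfy
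$$0\le U^y\le W_r^y,\qquad 0\le\widetilde U^y\le\tW_{r'}^y,\qquad \E U^y=\E\widetilde U^y=\E F\cdot\E F'\ge\E F+\E F'-1,$$
where the last inequality holds because $\E F$ and $\E F'$ lie in $[0,1]$.

Now we average over $y$. The function $\chi_s$ does not depend on $y$, so (R2) and (I4) for $r$ give
$$\sum_y\omega(y)\,\E F=\E\Big[\chi_s\sum_y\omega(y)\tW_r^y\Big]\ge1-\delta-\eta.$$
The same bound holds for $F'$. So $\sum_y\omega(y)U^y$ has mean at least $1-2\delta-2\eta$. It is pointwise at most $\sum_y\omega(y)W_r^y$, which has mean at most $1$. These two functions are therefore within distance $2\delta+2\eta$, and the second is within distance $\eta$ of the constant $1$. Altogether,
$$\Big\|\sum_{y,z}\omega(y)\omega_y(z)W_w^{(y,z)}-1\Big\|_1\le3\eta+3\delta.$$
The same argument with $\widetilde U^y$ and $\tW_{r'}^y$ gives the same bound for the end weights.

\smallskip\noindent\emph{The bound on the weights.}
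Finally, we replace $W_w^{(y,z)}$ by $0$ whenever $\pi(S_z)<\zeta_i$. The remaining weights are at most $\Lambda^2/\zeta_i=\Lambda_i$, and (I1)--(I3) are preserved. There are at most $3^\ell K^{\ell+1}$ itineraries. So for each $y$, the affected ones have total $\omega_y$-probability at most $K^{\ell+1}\zeta_i/q\le\delta$, by~\eqref{eq:kappa}. By (I3), each norm in (I4) increases by at most $\delta$. It is thus at most $3\eta+4\delta=\eta_i$.
\qed
\end{proof}

\subsection{Graphs with maximum degree 3}

\begin{theorem}\label{lower}
For all $m,k,g\ge1$, there is a graph with maximum degree at most $3$ and girth greater than $g$ such that no $k$-coloring of its vertices avoids any ranked pattern with at most $m$ variables.
\end{theorem}

\begin{proof}
Take $D$, $\delta$, and $N$ from Lemma~\ref{walks}, and let $k'=k^{D(D+2)}$. Let $K^*$ be given by Lemma~\ref{regularity} for $k'$, $D$, $\delta$, and $N$. Increasing $g$, we may assume that $g\ge N(K)$ for all $K\le K^*$. Let $n$ be large.

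For $\sigma\in\Omega$, we define a graph $\Gamma(\sigma)$ on $V\times\{-D,\dots,D\}$. For every $v\in V$, the vertices $(v,-D),\dots,(v,D)$ form a path, called the \emph{gadget} of $v$. For $1\le s\le D$, we add a \emph{link} between $(v,s)$ and $(\sigma_sv,-s)$. The maximum degree is at most $3$. Let $G(\sigma)$ be obtained from $\Gamma(\sigma)$ by deleting the gadgets of the $g$-short vertices.

Every cycle of $\Gamma(\sigma)$ uses a link, and it uses no link twice. So its links spell a non-empty reduced product that fixes a vertex whose gadget meets the cycle. Hence $G(\sigma)$ has girth greater than $g$.

The \emph{route} of $(v,s)$ is the path
$$(v,0),(v,1),\dots,(v,s),(\sigma_sv,-s),\dots,(\sigma_sv,-1),$$
which has $2s+1$ vertices. Given a $k$-coloring of $G(\sigma)$, extend it arbitrarily to $\Gamma(\sigma)$, and let $c(v)$ be the list of the color words of the routes of $(v,1),\dots,(v,D)$. This defines a $k'$-coloring $c$ of $V$.

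Consider the tuples $\sigma$ given by Lemma~\ref{random}. Suppose that for each of them, $G(\sigma)$ has a $k$-coloring avoiding some pattern of $\R_m$. By the pigeonhole principle, a set $\G$ of at least $\frac12(k')^{-n}|\Omega|\ge(2k')^{-n}|\Omega|$ of these tuples yields the same coloring $c$. Lemma~\ref{regularity} gives $\sigma\in\G$, $K\le K^*$, and a labeling $\varphi$ that determines $c$ and satisfies the hypotheses of Lemma~\ref{walks}. Let $p\in\R_m$ be a pattern avoided by the chosen coloring of $G(\sigma)$.

By Lemma~\ref{walks}, more than $n/2$ vertices start a walk of length at most $g$ whose trace is a non-erasing image of $p$. At most $(D+1)^g\sqrt n<n/2$ vertices start a walk of length at most $g$ that meets a $g$-short vertex. So we can choose a walk $v_0,\dots,v_t$ of the first kind that meets no $g$-short vertex. Its vertices are distinct, since a repeated vertex would be $g$-short. The routes of $(v_0,s_1),\dots,(v_{t-1},s_t)$ therefore concatenate into a path of $G(\sigma)$.

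The color word of the route of $(v,s)$ is determined by $c(v)$ and $s$, and hence by the letter $(\varphi(v),s)$. So the color word of our path is the image of the trace under a non-erasing morphism. It is thus a non-erasing image of $p$, a contradiction.
\qed
\end{proof}

\section{Characterization of the patterns avoidable on graphs}\label{sec:charac}

\begin{theorem}\label{main}
For every pattern $p$, the following are equivalent.
\begin{enumerate}
\item $p$ is avoidable on graphs.
\item For some $g$, $\lambda(p,G)$ is bounded over the graphs $G$ with maximum degree at most $3$ and girth greater than $g$.
\item $p$ is not ranked.
\item $p$ is divisible by a nice formula.
\item For some $\alpha>1$, every $\alpha$-free word avoids $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is immediate. Theorem~\ref{lower} gives $2\Rightarrow3$, Lemma~\ref{dichotomy} gives $3\Rightarrow4$, and Theorem~\ref{upper} gives $4\Rightarrow1$. The equivalence $4\Leftrightarrow5$ is Theorem~\ref{thm:or}.
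\qed
\end{proof}

So the counterexample $ABACADABCA$ of~\cite{OR19} remains one on graphs of large girth. Every other avoidable ranked pattern is also a counterexample to Grytczuk's conjecture. This includes the palindrome $ABCADACBA$, which is avoidable on four letters~\cite{OR19}, and the pattern $ABWBCXCAYBAZAC$ of Baker, McNulty, and Taylor~\cite{BNT89}.

\begin{corollary}
Avoidability on graphs is decidable in polynomial time.
\end{corollary}

\begin{proof}
Run the elimination in the proof of Lemma~\ref{dichotomy}, with arbitrary choices. If it removes all the variables, then $p$ is ranked. Otherwise it stops at a nice formula dividing $p$. Theorem~\ref{main} gives the answer in both cases.
\qed
\end{proof}

\begin{corollary}
The same patterns are avoidable on graphs if we color edges instead of vertices, or if we consider directed paths in digraphs of bounded degree.
\end{corollary}

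\begin{proof}
For the upper bounds, apply Theorem~\ref{upper} to the line graph or to the underlying graph. For the lower bound on edges, repeat the proof of Theorem~\ref{lower}, letting $c(v)$ record the colors of the $2s+1$ edges along the route of $(v,s)$ up to $(\sigma_sv,0)$. For digraphs, orient each gadget from $(v,-D)$ to $(v,D)$ and each link from $(v,s)$ to $(\sigma_sv,-s)$. The path found in that proof is then directed.
\qed
\end{proof}

\section{Discussion}
Our arguments leave the following questions open.
\begin{itemize}
\item How small can the graphs in Theorem~\ref{lower} be? The iteration in Lemma~\ref{regularity} makes ours enormous.
\item For a pattern avoidable on graphs, how fast does the number of colors grow with the maximum degree? We do not expect the exponent in Theorem~\ref{upper} to be optimal in general.
\item Which patterns are avoidable on planar graphs of bounded degree? Lemma~\ref{walks} relies on expansion and says nothing about this class.
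\end{itemize}

\end{document}
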